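# Exact power fluctuations in a slowly driven damped chaotic pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the histogram of the power supplied to a damped pendulum by a sinusoidal torque, using only the equation of motion. The torque is strong enough to overturn the pendulum, its frequency $\omega$ tends to zero, and the damping is $c=\gamma\omega^{1+\alpha}$ with $1<\alpha<3/2$. Over runs of many damping times, the work per period is a constant plus the product of a Gaussian variable and a sum of explicit kicks. Negative power sets in at $c\sim\omega^{7/3}$. There we obtain the ratio of the probabilities of opposite values of the power, and it satisfies the Gallavotti–Cohen relation at no temperature. The relation is recovered, with slope one, for the work in excess of that of a free rotor, over times between the period and the damping time. For any number of coupled pendulums, negative power is impossible beyond an explicit averaging time.

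The fluctuation theorem (FT) of Gallavotti and Cohen [1] compares opposite values of the entropy produced in a long time by a reversible Anosov system. The logarithm of the ratio of their probabilities is asymptotically the entropy itself. There are versions for Langevin and Markov dynamics [2], but none covers a noiseless system with ordinary friction. Goldschmidt [3] tested the simplest such system, the driven damped pendulum, numerically. At one chaotic parameter value he found a broad histogram of the work $W$ per period, with a negative tail. Near the origin the probability ratio fitted $\exp(\lambda W/T_{\rm kin})$, where $T_{\rm kin}$ is the mean square velocity and $\lambda$ lay between 1 and 1.25. He asked whether the FT holds for such systems, and for many coupled pendulums.

Aumaître *et al.* [4] argued that a nearly linear logarithmic ratio close to the origin is to be expected whether or not the FT holds. Farago [5] computed the work distribution of a particle driven by white noise and showed that it violates the FT. Products of Gaussian variables have been used to model injected power in turbulence [6]. A sinusoidally forced plate has been described by assuming that its velocity is a sinusoid plus a Gaussian [7]. In these exact calculations the randomness is put in by hand.

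Our aim is to derive the histogram for the deterministic pendulum itself. The mechanism is scattering on a resonance, for which the size of one kick is classical and successive kicks are usually assumed independent [8,9]. Dolgopyat [10] proved a limit theorem for repeated crossings dominated by capture. For the model problem of the standard map with large parameter $K$, Blumenthal, De Simoi and Zhang [11] proved a central limit theorem for $o(K^{1/4})$ kicks. Negative power in the pendulum requires control of $K^{4/3}$ kicks, with damping. We reach every power below $K^{3/2}$.

In the dimensionless variables of [3] the pendulum obeys
$$\dot x=y,\qquad \dot y=-cy-\sin x+F\cos\omega t. \tag{1}$$
Let $\tau_d=2\pi/\omega$ and $\tau=n\tau_d$. The work in the $m$-th window, which is $\tau$ times the mean supplied power, is
$$W_m=\int_{m\tau}^{(m+1)\tau}Fy\cos\omega t\,dt=\Delta\!\left(\tfrac12y^2-\cos x\right)+c\int_{m\tau}^{(m+1)\tau} y^2dt. \tag{2}$$
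Without gravity the pendulum is a free rotor, with periodic velocity
$$y_f=V\sin(\omega t+\varphi),\qquad V=F/\sqrt{\omega^2+c^2},\qquad \tan\varphi=c/\omega .$$
The rotor receives the work $w_0=c\tau_dV^2/2$ in each period. We put $v=y-y_f$.

Fix $F>1$, $\gamma>0$ and $1<\alpha<3/2$, and let $\omega\to0$ with
$$c=\gamma\omega^{1+\alpha},\qquad K=1/\omega,\qquad N=\omega/(\pi c)=K^\alpha/(\pi\gamma).$$
Thus $N$ is the number of half periods in one damping time. In each half period the pendulum reverses direction once, and gravity kicks $v$. If the torque at that moment is $f$, the kick will turn out to be
$$G_f(\theta)=-2\sqrt{2\pi f}\sum_{j\ge1}\frac{J_j(j/f)}{\sqrt j}\cos\!\left(j\theta-\frac{j\pi}2+\frac\pi4\right), \tag{3}$$
where $\theta$ is a phase and the $J_j$ are Bessel functions. Write $G=G_F$. Its mean square and the resulting temperature are
$$\sigma^2=4\pi F\sum_{j\ge1}\frac{J_j(j/F)^2}{j},\qquad T=\frac{\sigma^2N}{2}.$$
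Call $F$ *regular* if $G'$ and $G''$ have no common zero. By Lemma 2 below, every $F\ge6$ is regular, and the other values are regular except for a set that can accumulate only at 1.

Let $Z$ be a standard Gaussian variable and let $\vartheta_i$ be uniform angles, all independent. Let $Z_t$ be the stationary solution of $dZ_t=-Z_t\,dt+\sqrt2\,dB_t$. Define
$$S_n=\sum_{i=1}^{2n}(-1)^iG(\vartheta_i),\qquad X_s=\tfrac12(Z_s^2-Z_0^2)+\int_0^sZ_t^2\,dt .$$

**Theorem 1.** *Let $F>1$ be regular. There is $\eta>0$ with the following property. At $t=-\tau_d/4$, let $(x,v/\sqrt T)$ have any fixed probability density. Record $W_m$ for $0\le m<m_*$, where $cm_*\tau\to\infty$ and $cm_*\tau\le\eta\ln(1/\omega)$.*

*(a) For fixed $n$, the histogram of $(W_m-nw_0)/\sqrt T$ converges to the law of $ZS_n$.*

*(b) If $n$ grows so that $c\tau\to s\in(0,\infty)$, the histogram of $(W_m-nw_0)/T$ converges to the law of $X_s$.*

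*Here the histogram is that of a single trajectory. Its integral against any bounded continuous function converges in probability as $\omega\to0$.*

We draw the consequences for the FT before giving the proof. The variable $ZS_n$ has the density
$$\rho_n(z)=\mathbb E\left[\frac{e^{-z^2/2S_n^2}}{\sqrt{2\pi}\,|S_n|}\right],$$
which is even, positive, and smooth and strictly decreasing for $z>0$. Moreover
$$\frac{w_0}{\sqrt T}\sim w\,K^{2-3\alpha/2},\qquad w=\frac{\sqrt2\,F^2(\pi\gamma)^{3/2}}{\sigma}.$$
So for fixed $n$ the fraction of windows with negative power tends to
$$0\ \ \text{if }\alpha<\tfrac43,\qquad \int_{nw}^\infty\rho_n\,dz\ \ \text{if }\alpha=\tfrac43,\qquad \tfrac12\ \ \text{if }\alpha>\tfrac43 .$$

At the threshold $c=\gamma\omega^{7/3}$, the limiting density $\pi_n$ of $z=W/\sqrt T$ satisfies
$$\frac{\pi_n(z)}{\pi_n(-z)}=\frac{\rho_n(z-nw)}{\rho_n(z+nw)}. \tag{4}$$
The logarithm of (4) is odd and has slope $-2\rho_n'(nw)/\rho_n(nw)>0$ at the origin. It therefore looks linear there, as in [3].

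It is not linear. The sum $S_n$ is the difference of two independent copies of a bounded variable. Cutting the range of that variable into intervals of length $\epsilon$ and applying Cauchy–Schwarz gives $\mathbb P(|S_n|\le\epsilon)\ge\epsilon/C$ for small $\epsilon$. Hence $\mathbb E|S_n|^{-1}=\infty$, and (4) diverges at $z=nw$. No temperature can put (4) in the form of the FT. In addition $T_{\rm kin}\sim V^2/2$, so the fitted slope $\lambda$ of [3] is of order $V^2/\sqrt T\asymp\omega^{-4/3}$. A value near 1 is not universal.

The FT does reappear for the excess work $W-nw_0$ at the temperature $T$. Put $S=(Z_0+Z_s)/2$, $D=Z_s-Z_0$ and $\nu=1-e^{-s}$. These two Gaussians are independent, and $D$ has variance $2\nu$. Given $S$, the variable $\tilde X_s=SD+\nu S^2$ is Gaussian with mean $\nu S^2$ and variance $2\nu S^2$. Its density therefore satisfies $\tilde\pi(z)=e^z\tilde\pi(-z)$ exactly, as for the product laws of [6]. Also
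$$X_s-\tilde X_s=\int_0^s(Z_t^2-S^2)\,dt+(s-\nu)S^2=O(s^{3/2})\quad\text{in }L^2 .$$
Thus, for smooth compactly supported $u$ and $s\to0$,
$$\mathbb E\,u(-X_s/\sqrt s)=\mathbb E\left[e^{-X_s}u(X_s/\sqrt s)\right]+O(s). \tag{5}$$
The exponential factor is an effect of order $\sqrt s$, so (5) is the FT with $\lambda=1$. For general $s$, the law of $X_s$ is the one computed by Farago [5], obtained here without noise. He showed that as $s\to\infty$ its slope at the origin is 4.

The proof of Theorem 1 has three parts. We reduce (1) to a map, show that its phases are equidistributed to high accuracy, and deduce that $v$ is asymptotically an Ornstein–Uhlenbeck process.

Shift time by $\varphi/\omega=o(1)$, so that $y_f=V\sin\omega t$ and the torque is $f(t)=F\cos(\omega t-\varphi)$. A *free motion*, meaning one without gravity, has velocity $V\sin\omega t+pe^{-ct}$. For $p=O(K^{4/5})$ this vanishes at a time $t_p$ with $\omega t_p=O(K^{-1/5})$. Let $\theta$ be the angle at that time and put $f_p=f(t_p)$. We call $(\theta,p)$ the *labels* of the free motion.

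For the pendulum, away from $y=0$, put
$$Y=\operatorname{sgn}(y)\sqrt{y^2-2\cos x},\qquad \tilde t=t+Y^{-3}\sin x .$$
Give its state the labels of the free motion that has angle $x$ and velocity $Y$ at time $\tilde t$. Let $\Sigma_k$ be the section $\tilde t=(k-\frac12)\pi K$. The symmetry $(x,y,t)\mapsto(-x,-y,t-\pi K)$ maps $\Sigma_{k+1}$ to $\Sigma_k$. Let $(\theta_k,p_k)$ be the labels of an orbit's point on $\Sigma_k$ after $k$ applications of this symmetry.

**Lemma 1.** *For $|p|\le K^{4/5}$, the step from $(\theta_k,p_k)=(\theta,p)$ to $(\theta_{k+1},p_{k+1})=(\theta',p')$ is*
$$p^+=p+g(\theta,p),\qquad p'=-bp^+,\qquad \theta'=-\theta-\Lambda(p^+)-R(\theta,p), \tag{6}$$
*where $b=e^{-1/N}$. The functions $g-G_{f_p}$ and $R$ are $2\pi$-periodic in $\theta$ and are $O(1/K)$ in $C^2$. Also*
$$\Lambda'(p)=\pi K+(2/F+o(1))\,p+O(1),\qquad \Lambda''=O(1). \tag{7}$$
*Between $\Sigma_0$ and $\Sigma_1$ we have $v=p+O(1)$. Up to an error $O(1/|y|)+o(1)$, we have $v=p$ where $y<0$ and $v=p^+$ where $y>0$.*

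*Proof.* Parametrize a free motion by $\zeta$, where $x-\theta=f_p\zeta^2/2$ and $\zeta$ has the sign of $t-t_p$. For $|\omega t|\le2$ we have $|Y|\asymp|\zeta|$ and
$$\frac{t-t_p}{\zeta},\ \ \frac{Y}{f_p\zeta},\ \ \frac{f(t)-cY}{f_p}\ =\ 1+O(\mu),\qquad \mu=\omega|\zeta|\left(\omega|\zeta|+K^{-1/5}\right). \tag{8}$$
Indeed, these ratios are analytic in $(\omega\zeta,\omega p,c/\omega)$ and equal 1 at $\zeta=0$. They are even in $\zeta$ when $p=c=0$, in which case $\omega\zeta=2\sin(\omega t/2)$. The estimates persist for nearby complex values.

As functions of $(x,Y,t)$, the labels are
$$p=e^{ct}(Y-V\sin\omega t),\qquad \theta=x-\int_{t_p}^t(V\sin\omega t'+pe^{-ct'})\,dt'.$$
With $\ell=\int_{t_p}^te^{c(t-t')}dt'=\zeta(1+O(\mu))$, this gives
$$\partial_Yp=e^{ct},\quad \partial_tp=-e^{ct}(f-cY),\quad \partial_Y\theta=-\ell,\quad \partial_t\theta=\ell(f-cY)-Y=O(\mu\zeta).$$

Fix a real orbit of (1) with initial labels $(\theta_0,p_0)$. Let $x_-$ and $x_+$ be its angles on $\Sigma_0$ and $\Sigma_1$, and let $x_c$ exceed $\theta_0$ by a large constant. Allow the labels at $x=x_-$ to be complex, within a small fixed distance $r$ of $(\theta_0,p_0)$.

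On the two outer stretches $x_c\le x\le x_\pm$, use the real variable $x$ in place of time. From $dt/dx=1/y$ and $dY/dx=(f(t)-cy)/Y$ we obtain
$$\frac{d\tilde t}{dx}=\frac1Y+O(\zeta^{-5}),\qquad \frac{dY}{dx}=\frac{f(\tilde t)-cY}{Y}+O(\mu|\zeta|^{-5}+c|\zeta|^{-2}).$$
The leading terms are the free equations, which conserve the labels. Hence
$$\frac{d\theta}{dx}=O(\mu|\zeta|^{-4}+c|\zeta|^{-1}),\qquad \frac{dp}{dx}=O(|\zeta|^{-5}+c|\zeta|^{-2}). \tag{9}$$
Here $|dx|\asymp|\zeta\,d\zeta|$, $|\zeta|\le CK$ and $c=O(K^{-2})$. So $\theta$ changes by $O(1/K)$ on each stretch, and $p$ stays within $O(|\zeta|^{-3})+o(1)$ of its value at the far end. In particular the orbit stays in the range where (8) holds.

The inner stretch, from $x_c$ back to $x_c$, takes a bounded time. During it, (1) differs by $O(1/K)$ from $\ddot x+\sin x=f_p$. The corresponding solution of this equation has
$$Y_0^2=2f_p(x-\theta),\qquad y_0^2=2f_p(m(x)-\theta),\qquad m(x)=x+f_p^{-1}\cos x .$$
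Since $f_p>1$, the function $m$ is increasing. The solution therefore turns once and returns transversally to $x_c$. For small $r$, regular perturbation theory shows that $\theta$ changes by $O(1/K)$ here too, and $p$ by $O(1)$. The statements about $v$ follow, since $y-Y=O(1/Y)$.

To compute the kick, use $p^\circ=e^{ct}(Y-V\sin\omega t)$, which is $p+O(Y^{-3})$. Across the inner stretch it changes by $\Delta Y-f_p\Delta t+O(1/K)$. On the outer stretches
$$\frac{dp^\circ}{dx}=-e^{ct}(f-cY)\left(\frac1y-\frac1Y\right)+O(c\zeta^{-2}).$$
The last bracket is $O(Y^{-3})$, and its $Y$-derivative is $O(Y^{-4})$. Also $Y=Y_0(1+O(\mu+1/K))$ and $e^{ct}=1+O(1/K)$. We may therefore replace the right side by $-f_p(1/y_0-1/Y_0)$ at a cost
$$C\int(\mu+1/K)\,|\zeta|^{-2}\,|d\zeta|=O(1/K).$$
Extending the integrals to $x=\infty$ also costs $O(1/K)$.

Adding the three stretches, the change of $p$ is, up to $O(1/K)$,
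$$-2f_p\lim_{x\to\infty}\left(\int^x\frac{dx}{|y_0|}-\int^x\frac{dx}{|Y_0|}\right)=-\sqrt{2f_p}\int_0^\infty\frac{x'(\theta+u)-1}{\sqrt u}\,du .$$
Each integral on the left starts at the zero of its denominator, and $x(m)$ is the inverse of $m(x)$. The identity is written for real labels and extends analytically. For $j\ge1$ the Fourier coefficient of $x'(m)$ is
$$\frac1{2\pi}\int_0^{2\pi}e^{-ijm(x)}dx=(-i)^jJ_j(j/f_p).$$
Since $\int_0^\infty e^{iju}u^{-1/2}du=\sqrt{\pi/j}\,e^{i\pi/4}$, the kick is $G_{f_p}(\theta)$. Cauchy's estimates turn the $O(1/K)$ errors into $C^2$ bounds.

Neighbouring orbits meet $\Sigma_0$ and $\Sigma_1$ at angles other than $x_\mp$. For complex labels within $r/K$ of those of the real orbit, the extra pieces have bounded length in $x$, and $|\zeta|\asymp K$ on them. By (9) they change the labels by $O(K^{-3})$. By Cauchy's estimates this is $O(1/K)$ in $C^2$.

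Finally, a free motion with label $p$ turns next at time $\pi K+t_{-bp}$, after travelling the angle
$$\Lambda(p)=\int_{t_p}^{\pi K+t_{-bp}}(V\sin\omega t+pe^{-ct})\,dt .$$
Applying the symmetry gives (6). The integrand vanishes at both limits, so $\Lambda'=\int e^{-ct}dt$ over the same interval. Together with $dt_p/dp=-e^{-ct_p}/f_p$, this gives (7). ∎

We have $f_p=F+O(K^{-2/5})$, and its first two derivatives in $p$ are $O(1/K)$. Therefore
$$g=G+O(K^{-2/5})\ \text{ in }C^2,\qquad \partial_pg=O(1/K)\ \text{ in }C^1. \tag{10}$$

**Lemma 2.** *Every $F\ge6$ is regular. The irregular values of $F$ have no accumulation point in $(1,\infty)$.*

*Proof.* Put $\kappa=1/F$. Then $G'$ is a multiple of
$$H(\kappa,\theta)=\sum_{j\ge1}\sqrt j\,J_j(j\kappa)\sin(j\theta-j\pi/2+\pi/4).$$
Use the bound $|J_j(j\kappa)|\le(j\kappa/2)^j/j!\le(1.36\kappa)^j/\sqrt{2\pi j}$. For $\kappa\le1/6$ it gives
$$\sum_{j\ge2}j^{3/2}|J_j(j\kappa)|<0.4\kappa<J_1(\kappa).$$
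So the first harmonic dominates the vector $(H,H_\theta)$, which cannot vanish.

For $0<\kappa<1$, Bessel's equation gives the elliptic equation $(\kappa\partial_\kappa)^2H+(1-\kappa^2)H_{\theta\theta}=0$. If the analytic set $H=H_\theta=0$ were not discrete, it would contain an analytic arc. The arc cannot lie in a circle $\kappa=\text{const}$, because $J_1(\kappa)>0$. On a piece where $\kappa$ varies, $H_\kappa$ vanishes too. Uniqueness for the analytic Cauchy problem then gives $H\equiv0$, which is false. ∎

For regular $F$ we can use van der Corput's lemma [13] in the following form. If $\psi'$ and $\psi''$ are uniformly within a small fixed distance of $G'$ and $G''$, then
$$\left|\int_0^\theta a\,e^{i\lambda\psi}\,d\theta'\right|\le C|\lambda|^{-1/2}\|a\|_{C^1}\qquad(0\le\theta\le2\pi,\ |\lambda|\ge1). \tag{11}$$

We now set up the probability estimates. The flow preserves the volume $e^{ct}dx\,dy\,dt$, whose flux through $\Sigma_k$ is $e^{k/N}(1+o(1))\,d\theta\,dp$. The initial density can be approximated in $L^1$ by bounded densities of compact support. Carried to $\Sigma_0$, such a density is bounded by a multiple of the uniform one on $|p_0|\le C\sqrt N$. Since the theorem asserts convergence in probability, it suffices to treat this uniform ensemble.

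Put
$$k_*=\lceil\eta N\ln K\rceil+3,\qquad p_*=K^\eta\sqrt N,\qquad M=K^{1/4}.$$
Write $A\lesssim B$ for $|A|\le C_\eta K^{C\eta}B$, with $C$ independent of $\eta$. This notation absorbs logarithms. We take $\eta$ small compared with $3/2-\alpha$, so that $p_*\ll K^{3/4}$. Let $\mathbb P_k$ be the probability restricted to orbits with $|p_i|\le2p_*$ for all $i\le k$. By the flux formula,
$$\text{the density of }(\theta_k,p_k)\text{ under }\mathbb P_k\text{ is }\lesssim N^{-1/2}\qquad(k\le k_*). \tag{12}$$

Let $\partial$ denote $\partial/\partial\theta_0$ at fixed $p_0$, and put $\xi_k=\partial\theta_k$. Write $(a_{ij})$ for the Jacobian matrix of (6) and $J$ for its determinant. Then
$$a_{11}=-1-R_\theta-\Lambda'g_\theta,\qquad a_{12}=-R_p-\Lambda'(1+g_p),\qquad a_{22}=-b(1+g_p),$$
$$J=b\left[(1+R_\theta)(1+g_p)-R_pg_\theta\right].$$
With superscripts indicating the step, elimination of $\partial p_{k-1}$ gives
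$$\partial p_k=\frac{a_{22}^{(k-1)}\xi_k-J^{(k-1)}\xi_{k-1}}{a_{12}^{(k-1)}},\qquad \xi_{k+1}=U_k\xi_k-Q_k\xi_{k-1}, \tag{13}$$
where
$$U_k=a_{11}^{(k)}+a_{12}^{(k)}\,(a_{22}/a_{12})^{(k-1)},\qquad Q_k=a_{12}^{(k)}\,(J/a_{12})^{(k-1)}.$$
At $k=0$ we have simply $U_0=a_{11}^{(0)}$ and $Q_0=0$.

By (7) and (10), $a_{12}\sim-\pi K$ and $\nabla a_{12}=O(1)$. The gradients of $a_{22}/a_{12}$ and $J/a_{12}$ are $O(K^{-2})$, and the inverse of (6) has derivative $O(K)$. So, as functions of $(\theta_k,p_k)$,
$$U=-\pi K(G'+o(1)),\quad U_\theta=-\pi K(G''+o(1)),\quad U_p=O(1),\quad |Q|\le2,\quad \nabla Q=O(1). \tag{14}$$

It follows that, for all $u,u'>0$,
$$\mathbb P_k(|U_k|\le u)\lesssim \frac uK,\qquad \mathbb P_k(|U_k|\le u,\ |U_{k+1}|\le u')\lesssim \frac{uu'}{K^2}. \tag{15}$$
The first bound follows from (12), (14) and regularity.

For the second, use $\theta_k\in[0,2\pi]$ and the real lift of $\theta_{k+1}$ as coordinates. The area element is $d\theta_k\,d\theta_{k+1}/|a_{12}|$, and the region is covered by $O(Kp_*)$ squares of small fixed side. In these coordinates $(U_k,U_{k+1})/K$ is $C^1$-close to $-\pi(G'(\theta_k),G'(\theta_{k+1}))$. On each square, each component either is bounded away from zero or has a nonzero derivative in its own variable, bounded away from zero. Each square thus contributes at most $Cuu'/K^2$ to the integral over $d\theta_k\,d\theta_{k+1}$. Now apply (12).

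Discarding every orbit on which one $U_k$ is small would lose all orbits after about $K$ steps. We discard an orbit only when a product of two consecutive values is small. This is Worpitzky's condition for continued fractions, and it is related to the higher order critical sets of [12]. Let $0\le h\le1$ be smooth, with $h=0$ on $[-1,1]$ and $h=1$ outside $[-2,2]$. Define
$$\chi_k=\prod_{i=0}^k\bigl(1-h(p_i/p_*)\bigr)\prod_{i=1}^{k-1}h(U_{i-1}U_i/M),\qquad \epsilon_k=\mathbb E(\chi_{k-1}-\chi_k).$$
Then $\epsilon_k\ge0$ and $\sum\epsilon_k\le1$.

**Lemma 3.** *Let $1\le k\le k_*$ and $L\ge1$. Let $\Phi$ be a $C^1$ function of $\theta_0,\dots,\theta_{k-1}$ and $p_0,\dots,p_k$, periodic in the angles, with*
$$|\Phi|\le1,\qquad|\partial\Phi/\partial\theta_i|\le L,\qquad|\partial\Phi/\partial p_i|\le LK^{3/4}.$$
*Let $A(\theta,p)$ be $C^1$ and periodic in $\theta$, with mean $\bar A(p)$, and put $\mathcal A=\int_0^\theta(A-\bar A)\,d\theta'$. Then, with supremum norms over $|p|\le2p_*$,*
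$$\mathbb E\left[\chi_k\Phi\,\bigl(A(\theta_k,p_k)-\bar A(p_k)\bigr)\right]\lesssim K^{-3/4}\|A\|+LK^{-1/4}\|\mathcal A\|+K^{-1}\|\mathcal A_p\|.$$

*Proof.* By (15), replacing $\chi_k$ by $\tilde\chi=\chi_k\,h(U_{k-1}/M)$ costs $\lesssim K^{-3/4}\|A\|$.

Work on the support of $\tilde\chi$. The ratios $r_i=\xi_{i+1}/\xi_i$ satisfy $r_0=U_0$ and $r_i=U_i-Q_i/r_{i-1}$. Since $|U_{i-1}U_i|\ge M$, induction gives
$$r_i=U_i(1+O(1/M))\qquad(i<k).$$
Put $e_i=|\xi_i/\xi_k|$. Then $e_{k-1}\le2/M$ and $e_i\le2e_{i+2}/M$, so $e_i\le(2/M)^{(k-i)/2}$ and $\sum_{i<k}e_i\le C/M$.

Let $\partial_k=\xi_k^{-1}\partial$. By (13), $\sum_{i\le k}|\partial_kp_i|\le C/K$. Hence $|\partial_k\Phi|\le CL/M$.

For $1\le i<k$ we have $|r_{i-1}|\ge M/(CK)$, so (13) also gives $|\partial_kp_i|\le Ce_i$. By (14), $|\partial_kU_i|\le CKe_i$ and $|\partial_kQ_i|\le Ce_i$, and these bounds hold for $i=0$ as well. Differentiating the recursion for $r_i$ gives
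$$\left|\frac{\partial_kr_i}{r_i}\right|\le\frac{CKe_i}{|U_i|}+\frac CM\left|\frac{\partial_kr_{i-1}}{r_{i-1}}\right|.$$
Summing over $i$, and differentiating the cutoffs, we get
$$\bigl|\partial_k\ln|\xi_k|\bigr|+|\partial_k\tilde\chi|\le C\sum_{i<k}\frac{Ke_i}{|U_i|}+\frac CK. \tag{16}$$

We integrate (16) over the support of $\tilde\chi$. The term $i=k-1$ is at most $CK/U_{k-1}^2$, with $|U_{k-1}|\ge M$. By (15) its integral is $\lesssim1/M$.

For $i\le k-2$ the term is at most
$$C(2/M)^{(k-i-2)/2}\,\frac{K}{U_i^2|U_{i+1}|}.$$
Divide into the $O(\ln^2K)$ dyadic classes $|U_i|\asymp u$, $|U_{i+1}|\asymp u'$, where $uu'\ge M/C$ and $u,u'\le CK$. By (15), the integral of the last fraction over one class is $\lesssim1/(Ku)\lesssim1/M$. So the integral of (16) is $\lesssim1/M$.

Finally, $A-\bar A=\partial_k\mathcal A-\mathcal A_p\,\partial_kp_k$, and the second term is $O(\|\mathcal A_p\|/K)$. Integration by parts around the circle of $\theta_0$ gives
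$$\mathbb E[\tilde\chi\Phi\,\partial_k\mathcal A]=\mathbb E\left[\mathcal A\,\bigl(\tilde\chi\Phi\,\partial_k\ln|\xi_k|-\partial_k(\tilde\chi\Phi)\bigr)\right]\lesssim L\|\mathcal A\|/M .\qquad ∎$$

The proof also shows that the retained orbits are chaotic: $|\xi_k|$ grows by a factor of at least $M/2$ in every period.

Lemma 3 bounds the bias of one kick by $K^{-1/4}$. To sum $N$ kicks we need a bias $o(N^{-1/2})$. We get it by averaging over two earlier phases.

**Lemma 4.** *Let $3\le k\le k_*$. Let $\Phi$ depend only on $p_0,\dots,p_{k-2}$, with $\Phi$ and its first derivatives bounded by 1. For integers $j\ne0$,*
$$\mathbb E[\chi_k\Phi\,e^{ij\theta_k}]\lesssim|j|K^{-3/4}+\epsilon_k+\epsilon_{k-1}.$$

*Proof.* Two consecutive steps of (6) give, modulo $2\pi$,
$$\theta_k=-\theta_{k-2}-\Omega(p_{k-1})-\Xi(\theta_{k-1},p_{k-1})+O(1/K),$$
where
$$\Omega(p)=\Lambda(p)+\Lambda(-p/b),\qquad \Xi(\theta,p)=2\theta+\Lambda(p+g)-\Lambda(p).$$
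By (7) and (10), $\Omega'=(4/F+o(1))p+O(1)$ and $\Omega''=O(1)$. The first two $\theta$-derivatives of $\Xi/(\pi K)$ are $G'+o(1)$ and $G''+o(1)$. Both $\Xi_p$ and $\Xi_{p\theta}$ are $O(1)$.

Take $A=e^{-ij\Xi}$. By (11), $\bar A$ and $\mathcal A$ are $O(K^{-1/2})$, and their $p$-derivatives are $O(|j|K^{-1/2})$. Replace $\chi_k$ by $\chi_{k-1}$. Then apply Lemma 3 at step $k-1$ with the weight $\Phi\,e^{-ij(\theta_{k-2}+\Omega(p_{k-1}))}$, for which $L=C|j|$. Finally replace $\chi_{k-1}$ by $\chi_{k-2}$. Up to the allowed error, what remains is $\mathbb E[\chi_{k-2}\Phi\,A_2(\theta_{k-2},p_{k-2})]$, where
$$A_2(\theta,p)=e^{-ij(\theta+\Omega(p'))}\bar A(p'),\qquad p'=-b(p+g(\theta,p)).$$

We have $\|A_2\|\le CK^{-1/2}$ and $\|\partial_pA_2\|\le C|j|K^{1/4}$. Lemma 3 at step $k-2$ therefore replaces $A_2$ by its mean, with an error $\lesssim|j|K^{-3/4}$.

For $|p|$ above a large constant, the first two $\theta$-derivatives of $F\Omega(p')/(4p)$ are close to $G'$ and $G''$. So (11) gives
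$$|\bar A_2(p)|\le C|j|K^{-1/2}(1+|p|)^{-1/2},$$
and for bounded $p$ this is trivial. By (12), the expectation of the last factor is $\lesssim N^{-1/4}\lesssim K^{-1/4}$. ∎

We can now identify the slow motion, using the martingale method of Stroock and Varadhan [14]. Undo the reflections by setting
$$q_k=(-1)^kp_k/\sqrt T,\qquad\Gamma_k=(-1)^kg(\theta_k,p_k),$$
so that $q_{k+1}=b(q_k+\Gamma_k/\sqrt T)$. Let $\mathcal Lu=u''-qu'$ be the generator of $Z_t$.

Suppose that $u$ has three derivatives $\lesssim1$ in the retained range of $q$. Suppose that $\Psi$ depends on $q_0,\dots,q_{k-2}$, and that it and its first derivatives are $\lesssim1$. We claim that, for $3\le k\le k_*$,
$$\mathbb E\left[\chi_k\Psi\left(u(q_{k+1})-u(q_k)-\tfrac1N\mathcal Lu(q_k)\right)\right]\lesssim N^{-1/2}\left(K^{-3/4}+\epsilon_k+\epsilon_{k-1}\right). \tag{17}$$
By Taylor's formula and $\sigma^2/2T=1/N$, the inner bracket equals
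$$u'(q_{k-2})\frac{\Gamma_k}{\sqrt T}+u''(q_{k-2})\frac{(\Gamma_{k-2}+\Gamma_{k-1})\Gamma_k}{T}+u''(q_k)\frac{\Gamma_k^2-\sigma^2}{2T},$$
with an error $\lesssim N^{-3/2}$.

In the first term, $\Gamma_k=\pm G_{f_p}(\theta_k)+O(1/K)$ with $p=p_{k-2}$. The Fourier series (3) has no constant term and its coefficients decay exponentially. Lemma 4 applies to each harmonic and gives the bound in (17). By Lemma 3 and (10), the other two terms contribute $\lesssim N^{-1}K^{-1/4}$, which is smaller. This proves (17).

Summed over $k\le k_*$, the errors in (17) are $\lesssim N^{1/2}K^{-3/4}+N^{-1/2}$. This is $o(1)$ for small $\eta$, because $\alpha<3/2$. Any bounded number of initial steps changes $q$ by $O(N^{-1/2})$ and can be ignored.

Take $u=q^2$ and $\Psi=1$, and put $E_k=\mathbb E[\chi_kq_k^2]$. Up to errors whose sum is $o(1)$,
$$E_{k+1}+\mathbb E[(\chi_k-\chi_{k+1})q_{k+1}^2]\le(1-2/N)E_k+2/N .$$
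Hence $E_k\le C$, and the second terms on the left have sum $O(\ln K)$. The total weight lost where $|p_{k+1}|\ge p_*$ is therefore $O(K^{-2\eta}\ln K)$. By (15) and a dyadic decomposition, the total weight lost where $|U_{k-1}U_k|\le2M$ is $\lesssim k_*MK^{-2}\lesssim K^{\alpha-7/4}$. Thus
$$\mathbb E\chi_{k_*}\to1,$$
and the cutoffs can be dropped from bounded expectations.

Let $\mathcal P_t$ be the semigroup of $Z_t$, and let $u$ be smooth with bounded derivatives. Apply (17) at step $i$ to $\mathcal P_{(k'-i-1)/N}u$ and sum over $k\le i<k'$. For $\Psi$ a bounded smooth function of a fixed number of the $q_i$ with $i\le k$, this gives
$$\mathbb E[\Psi\,u(q_{k'})]=\mathbb E\left[\Psi\,(\mathcal P_{(k'-k)/N}u)(q_k)\right]+o(1), \tag{18}$$
uniformly in $k\le k'\le k_*$. Similarly, take $u=(q-q_k)^2$. The cutoff terms have a favourable sign and $\mathcal Lu\le2+q_k^2/2$, so
$$\mathbb E[\chi_{k'}(q_{k'}-q_k)^2]\le C(k'-k)/N+o(1). \tag{19}$$

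Now $|\mathcal P_tu(q)-\mathbb Eu(Z)|\le Ce^{-t}(1+|q|)$, and the run lasts a diverging number of damping times. By (18), the average of $u(q_k)$ over the window starts $k=2nm$ has mean $\mathbb Eu(Z)+o(1)$ and variance $o(1)$. Iterating (18) gives the same conclusion for products of such functions at several times within a window, with the limit taken for the stationary process $Z_t$.

For fixed $n$, consider also the observables
$$u(q_k)\exp\Bigl(i\sum_{l=0}^{2n}j_l\theta_{k+l}\Bigr),$$
with some $j_l\ne0$. Apply Lemma 3 at the last phase that occurs. It shows that such an observable has mean $o(1)$, and correlation $o(1)$ with the same observable in any earlier disjoint block of steps. So the empirical law of $(q_k,\theta_k,\dots,\theta_{k+2n})$ converges in probability to that of a Gaussian and independent uniform angles.

It remains to express the work in these variables. In (2) write
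$$c\int y^2dt=nw_0+2c\int y_fv\,dt+c\int v^2dt .$$
Over one period $y_f$ has mean zero and $v$ varies by $O(1)$. The cross term is therefore $O(K/N)$ per period. At both ends of a window, $y=v+o(1)$.

For (a), let $k=2nm$ and suppose that $|q_k|$ exceeds a small fixed number, which excludes only a small fraction of the windows. Then $|y|\to\infty$ at both ends, and $y$ has the sign of $q_k$. By Lemma 1, the window contains the kicks $k+1,\dots,k+2n$ if $q_k>0$, and the kicks $k,\dots,k+2n-1$ if $q_k<0$. The change of $v$ is the sum of these $\Gamma_i$, up to $o(1)$. Since $c\int v^2dt\lesssim1$,
$$\frac{W_m-nw_0}{\sqrt T}=q_k\Bigl(\sum_i(-1)^iG(\theta_i)+o(1)\Bigr)+o(1).$$
For either sign of $q_k$, the sum has the limiting law of $S_n$, which is symmetric. This proves (a).

For (b), we have $2n/N\to s$, and the cross term totals $O(K)=o(T)$. Lemma 1 gives
$$\frac{W_m-nw_0}{T}=\tfrac12(q_{k+2n}^2-q_k^2)+\frac1N\sum_{i=k}^{k+2n-1}q_i^2+o(1).$$
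By (19) and $E_k\le C$, the sum can be replaced by a Riemann sum with a fixed number of terms, with arbitrarily small mean error. The convergence of the empirical laws at several times then proves (b). ∎

We turn to the question raised in [3] about many pendulums. Here no scaling limit is needed. Add to $d$ copies of (1) a smooth coupling potential that is periodic in each angle and invariant under a common rotation. Let $\beta$ bound the sum of the gravitational and coupling torques on any one pendulum. Put
$$y_*=(F+\beta)/c,\qquad a=1+\omega^2+c\omega .$$
The region where all $|y_i|\le y_*$ is forward invariant and contains the attractor.

**Theorem 2.** *Let $F,c,\omega>0$ be arbitrary. For every orbit in this region and every window with $\tau\ge8y_*/F$, the total work satisfies*
$$\frac Wd\ \ge\ \frac{cF^2\omega^2}{8a^2}\,\tau-\frac{y_*^2}{2}-\pi\beta .$$

*Proof.* Let a bar denote the average over the pendulums. The coupling torques cancel in this average, so
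$$\ddot{\bar y}+c\dot{\bar y}+\overline{y\cos x}=-F\omega\sin\omega t .$$
Multiply by $\sin\omega t$ and integrate by parts over the window:
$$\frac{F\omega\tau}2=\omega\,\Delta\bar y+\int\overline{y\left[(\omega^2-\cos x)\sin\omega t+c\omega\cos\omega t\right]}\,dt .$$
The first term on the right is at most $2\omega y_*\le F\omega\tau/4$. By Cauchy–Schwarz the second is at most $a\,(\tfrac\tau2\int\overline{y^2}\,dt)^{1/2}$. Hence
$$\int\overline{y^2}\,dt\ge\frac{F^2\omega^2\tau}{8a^2}.$$
The energy per pendulum can fall by at most $y_*^2/2+\pi\beta$. The energy balance (2) completes the proof. ∎

Beyond an averaging time that does not depend on $d$, negative power therefore never occurs. The long-time FT for the supplied power fails for one pendulum and for arbitrarily many, including at the parameters of [3]. The reason is that the stored energy is bounded, the effect that Farago [5] identified for a fixed initial velocity.

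Theorem 1 has two limitations. It is asymptotic, and it does not cover the values $F=0.6$, $\omega=0.7$ simulated in [3]. It also concerns runs of many damping times, not infinite ones, so it does not exclude eventual capture by a periodic attractor. Whether the same histograms describe an SRB measure of the pendulum is left open.

[1] G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).

[2] J. Kurchan, J. Phys. A **31**, 3719 (1998); J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).

[3] Y. Y. Goldschmidt, *Power fluctuations in a driven damped chaotic pendulum*, arXiv:nlin/0106016.

[4] S. Aumaître, S. Fauve, S. McNamara and P. Poggi, Eur. Phys. J. B **19**, 449 (2001).

[5] J. Farago, J. Stat. Phys. **107**, 781 (2002).

[6] E. Falcon, S. Aumaître, C. Falcón, C. Laroche and S. Fauve, Phys. Rev. Lett. **100**, 064503 (2008); M. M. Bandi and C. Connaughton, Phys. Rev. E **77**, 036318 (2008).

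[7] O. Cadot, A. Boudaoud and C. Touzé, *Statistics of power injection in a plate set into chaotic vibration*, arXiv:0810.0893.

[8] A. I. Neishtadt and A. A. Vasiliev, *Destruction of adiabatic invariance at resonances in slow-fast Hamiltonian systems*, arXiv:nlin/0511050.

[9] X. Leoncini, A. Neishtadt and A. Vasiliev, *Directed transport in a spatially periodic potential under periodic non-biased forcing*, arXiv:0807.4849.

[10] D. Dolgopyat, *Repulsion from resonances*, Mém. Soc. Math. Fr. **128** (2012).

[11] A. Blumenthal, J. De Simoi and K. Zhang, *Diffusion limit for a slow-fast standard map*, arXiv:1806.06398.

[12] J. De Simoi, Commun. Math. Phys. **321**, 703 (2013).

[13] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[14] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes* (Springer, 1979).
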